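\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[The noncommutative Avramov--Peeva problem]
{Tor-regularity, concavity and the noncommutative Avramov--Peeva problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avramov and Peeva proved that a commutative graded algebra whose trivial module
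has finite Tor-regularity is a polynomial ring over a Koszul algebra. Kirkman,
Won and Zhang asked whether there is a noncommutative version, in which
concavity measures the contribution of the polynomial ring, and whether either
of the two invariants bounds the other. We answer all of these questions in the
negative. There are quadratic algebras with the Hilbert series of an exterior
algebra and any prescribed Tor-regularity, and there are Koszul Artin--Schelter
Gorenstein algebras with any prescribed concavity. We also prove a
noncommutative Avramov--Peeva theorem for algebras of regularity at most three
over a central polynomial ring, and show that three cannot be replaced by four.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix an infinite field $\kk$. Let $A$ be a connected graded $\kk$-algebra with
maximal graded ideal $\fm$ and trivial module $\kk=A/\fm$. The
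\emph{Tor-regularity} of a graded left $A$-module $M$ is
\[
\Torreg({}_AM)=\sup\{j-i\mid \Tor^A_i(\kk,M)_j\neq0\}.
\]
Thus $A$ is Koszul exactly when $\Torreg({}_A\kk)=0$. Confirming a conjecture
of Avramov and Eisenbud \cite{AE}, Avramov and Peeva found all commutative
algebras for which this number is finite.

\begin{theorem}[\cite{AP}]\label{thm0.1}
Let $A$ be commutative and finitely generated. Then $\Torreg({}_A\kk)<\infty$
if and only if $A$ is the tensor product of a Koszul algebra and a polynomial
ring on variables of positive degrees.
\end{theorem}

In particular, over a finite-dimensional commutative algebra, one nonlinear
syzygy of $\kk$ forces syzygies that are arbitrarily far from linear.

Tor-regularity and Castelnuovo--Mumford regularity ($\CMreg$) were carried over
to noncommutative algebras by J{\o}rgensen \cite{Jo1} and Dong--Wu \cite{DW}.
In that setting the role of polynomial rings is played by the Artin--Schelter
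(AS) regular algebras \cite{AS}, which need not be Koszul even when they are
generated in degree one. Kirkman, Won and Zhang introduced an invariant that
accounts for this. A graded homomorphism $T\to A$ is called \emph{finite} if
$A$ is finitely generated over $T$ on both sides.

\begin{definition}[{\cite[Section 4]{KWZ1}}]\label{def0.2}
The \emph{concavity} $c(A)$ is the infimum of $-\CMreg(T)$ over all finite maps
$T\to A$ with $T$ noetherian AS regular.
\end{definition}

For such $T$ one has $-\CMreg(T)=\Torreg({}_T\kk)$. So $c(A)=0$ means that $A$
is finite over a noetherian Koszul AS regular algebra, as is the case for every
finite-dimensional $A$. In this language Theorem~\ref{thm0.1} gives the
dichotomy
\begin{equation}\label{E0.2.1}\tag{E0.2.1}
\Torreg({}_A\kk)=c(A)\qquad\text{or}\qquad\Torreg({}_A\kk)=\infty
\end{equation}
for commutative $A$. It holds for noetherian AS regular algebras as well. The
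paper \cite{KWZ1} ends with two questions about what remains of \eqref{E0.2.1}
in general.
\begin{itemize}
\item If $c(A)=0$ and $\Torreg({}_A\kk)<\infty$, must $A$ be Koszul
\cite[Question 5.15]{KWZ1}? This is the noncommutative Avramov--Peeva problem.
\item When both invariants are finite, is either one bounded by a function of
the other \cite[Question 5.14]{KWZ1}?
\end{itemize}
The theory has since been extended to weighted regularities \cite{KWZ2} and to
algebras that are not connected \cite{WY}, but to our knowledge both questions
have remained open. We settle them here. Our first main result shows that the
Avramov--Peeva theorem fails even for algebras that look numerically like
exterior algebras.

\begin{theorem}\label{thm0.3}
Let $n\geq4$, $1\leq r\leq n-3$ and $N\geq2$. There is a quadratic algebra $D$
with Hilbert series $(1+t)^n$, and hence with $c(D)=0$, such that
\begin{enumerate}
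\item[(a)] $\Torreg({}_D\kk)=r$,
\item[(b)] $\Tor^D_i(\kk,\kk)$ is concentrated in degree $i$ for all $i\leq N$,
\item[(c)] $\dim\Tor^D_i(\kk,\kk)$ is bounded by a polynomial in $i$.
\end{enumerate}
\end{theorem}

The smallest of these algebras have dimension $16$ and top degree $4$.
Example~\ref{ex5.1} lists generators and relations for a variant that works
over every field. The next theorem shows that no smaller top degree is
possible.

\begin{theorem}\label{thm0.4}
Let $Z\to A$ be a finite map with central image, where $Z$ is a commutative
graded polynomial ring. If $\Torreg({}_ZA)\leq3$, then
\[
\Torreg({}_A\kk)\leq\Torreg({}_Z\kk)\qquad\text{or}\qquad
\Torreg({}_A\kk)=\infty.
\]
In particular, if $A$ is finite-dimensional and $A_{\geq4}=0$, then $A$ is
Koszul or $\Torreg({}_A\kk)=\infty$. For every $Z$, the statement becomes false
when $3$ is replaced by $4$.
\end{theorem}

The dichotomy \eqref{E0.2.1} also fails in the opposite direction. A
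commutative Koszul algebra is a quotient of a Koszul polynomial ring. A
noncommutative one may be finite only over AS regular algebras that are very
far from Koszul.

\begin{theorem}\label{thm0.5}
For every integer $c\geq0$ there exist
\begin{enumerate}
\item[(1)] a prime noetherian Koszul algebra of concavity $c$, and
\item[(2)] a noetherian Koszul AS Gorenstein algebra of concavity $c$.
\end{enumerate}
Both have Gelfand--Kirillov dimension one and are finite over their centers.
\end{theorem}

Combining the two constructions shows that Tor-regularity and concavity are
completely independent.

\begin{theorem}\label{thm0.6}
Let $r,c\geq0$ and $\gamma$ be integers. Assume that $\gamma\geq1-r$ if
$c\geq r$, and that $\gamma\geq r-2c+3$ if $c<r$. Then there is a noetherian
Cohen--Macaulay algebra $A$, generated in degree one and finite over its
center, with
\[
\Torreg({}_A\kk)=r,\qquad \CMreg(A)=\gamma,\qquad c(A)=c.
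\]
In particular, every pair $(r,c)\in\mathbb N^2$ occurs.
\end{theorem}

The possible triples $(r,\gamma,c)$ were asked for in
\cite[Remark 5.7(1)]{KWZ1}. For $c\geq r$ the answer is now complete. Indeed, a
noetherian algebra with a balanced dualizing complex satisfies $\gamma\geq1-r$
unless it is AS regular, in which case its triple is $(r,-r,r)$
\cite[Corollary 2.6, Theorems 0.8 and 0.10]{KWZ1}. For $c<r$ we do not know
whether our bound on $\gamma$ is optimal. We also do not know whether the first
question has a negative answer among AS Gorenstein algebras.

The algebras in Theorem~\ref{thm0.3} are towers of trivial extensions of a
quantum exterior algebra. Each step can add at most one nonlinear strand to the
resolution of $\kk$. The steps interact in one order only, so the gain cannot
be repeated. The homology of trivial extensions is classical \cite{PR}.
Postponing a homological accident by means of a parameter is an idea found in
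the work of Schulz \cite{Sc} and Roos \cite{Ro}. Roos's commutative algebras
satisfy condition (b) without being Koszul, but by Theorem~\ref{thm0.1} their
Tor-regularity is infinite. For Theorem~\ref{thm0.5} one must rule out all AS
regular algebras of small concavity at once. We do this with a new invariant,
the \emph{width}, which is defined by finite free complexes over $A$ alone.

Section~1 fixes notation and records the tools we use. Theorem~\ref{thm0.3} is
proved in Section~2 and Theorem~\ref{thm0.4} in Section~3. Section~4 introduces
the width and proves Theorems~\ref{thm0.5} and~\ref{thm0.6}. Section~5 answers
two smaller questions from \cite{KWZ1} and states what is left open.

\section{Preliminaries}

Modules are graded, $\otimes$ means $\otimes_\kk$, and complexes are indexed
homologically. An element of a complex $X$ in homological degree $i$ and
internal degree $j$ has \emph{weight} $j-i$. The differential raises weights by
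one. We put
\[
\deg X=\sup\{j-i\mid H_i(X)_j\neq0\}.
\]
Then $\Torreg(X)=\deg(\kk\otimes^L_AX)$ and
$\CMreg(X)=\deg\mathrm R\Gamma_\fm(X)$. If $H(X)$ is finite-dimensional, then
$\CMreg(X)=\deg X$.

A \emph{minimal complex} is a complex of finitely generated graded free modules
that vanishes in sufficiently negative homological degrees and whose
differentials have entries in $\fm$. Its \emph{generator weights} are the
weights of the elements of a homogeneous basis. The largest of them, or their
supremum, is its Tor-regularity. A module has a \emph{linear resolution} if all
generator weights of its minimal resolution are zero.

We use the following results, together with the fact that local cohomology is
unchanged by restriction along a finite map of noetherian algebras
\cite[Theorem 8.3]{AZ}.

\begin{lemma}[\cite{KWZ1}]\label{lem1.1}
Let $A$, $B$ and $T$ be noetherian, with $T$ AS regular.
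\begin{enumerate}
\item[(1)] $c(T)=\Torreg({}_T\kk)=-\CMreg(T)$.
\item[(2)] If there is a finite map $A\to B$, then $c(A)\geq c(B)$.
\item[(3)] $\Torreg({}_{A\otimes B}\kk)=\Torreg({}_A\kk)+\Torreg({}_B\kk)$.
\item[(4)] If $X\neq0$ is a bounded minimal complex over $T$, then
$\CMreg(X)=\Torreg(X)+\CMreg(T)$.
\end{enumerate}
\end{lemma}

These are, in order, (E0.6.1) with Theorem 0.10(1), Proposition 4.1, Lemma 2.3
and Theorem 0.7 of \cite{KWZ1}. By (2), tensoring with a finite-dimensional
connected graded algebra does not change concavity, since there are finite maps
in both directions.

Call $A$ \emph{centrally free} if it is a finitely generated free module over a
central polynomial subalgebra $Z=\kk[z_1,\dots,z_d]$, where $d\geq0$ and the
$z_i$ are homogeneous. Such algebras are noetherian and Cohen--Macaulay, and
they are closed under tensor products. If an $A$-module $M$ has a finite
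homogeneous $Z$-basis of top degree $b$, then
\begin{equation}\label{E1.1.1}\tag{E1.1.1}
\CMreg(M)=b-\sum_i(\deg z_i-1).
\end{equation}
In particular $\CMreg$ is additive on tensor products of centrally free
algebras.

\begin{lemma}\label{lem1.2}
Let $P$ be a minimal complex of right $A$-modules with generator weights at
most $a$, and let $X$ be a complex of left $A$-modules. Then
$\deg(P\otimes_AX)\leq a+\deg X$.
\end{lemma}

\begin{proof}
The subcomplexes $P_{\leq i}\otimes_AX$ exhaust $P\otimes_AX$. Each successive
quotient is a direct sum of copies of $X$ with weights raised by at most $a$.
\end{proof}

For a finite-dimensional connected graded algebra $B$ and finite-dimensional
modules $W_B$ and ${}_BM$ concentrated in nonnegative degrees, put
\[
P^B(W,M)=\sum_{i,j}\dim\Tor^B_i(W,M)_{i+j}\;s^iw^j.
\]
Thus $\Torreg({}_BM)$ is the degree of $P^B(\kk,M)$ in $w$. The next lemma is a
special case of the known homology of trivial extensions (compare \cite{PR}).

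\begin{lemma}\label{lem1.3}
Let $B$, $W$ and $M$ be as above, and let $U$ be another such left module. Let
$A=B\ltimes I$ be the trivial extension by the bimodule $I=(U\otimes W)(-1)$,
and regard $M$ as an $A$-module with $IM=0$. Then
\[
P^A(\kk,M)=P^B(\kk,M)+\frac{s\,P^B(\kk,U)\,P^B(W,M)}{1-s\,P^B(W,U)}.
\]
\end{lemma}

\begin{proof}
We compute with the reduced bar complex $\bigoplus_p\fm_A^{\otimes p}\otimes M$,
where $\fm_A=\fm_B\oplus I$. Since $I^2=0$ and $IM=0$, the differential
preserves the number $q$ of tensor factors taken from $I$. The summand with
$q=0$ is the bar complex of $M$ over $B$. Write
$\mathcal B=\bigoplus_p\fm_B^{\otimes p}$. The summand with $q\geq1$ is
\[
(\mathcal B\otimes U)\otimes(W\otimes\mathcal B\otimes U)^{\otimes(q-1)}
\otimes(W\otimes\mathcal B\otimes M),
\]
with both degrees raised by $q$. As a complex it is the tensor product of the
bar complexes computing $\Tor^B(\kk,U)$, $\Tor^B(W,U)$ and $\Tor^B(W,M)$. Apply
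the K\"unneth formula and sum over $q$.
\end{proof}

\section{Finite Tor-regularities}

Let $V$ be a two-dimensional vector space with a nonzero alternating form
$[\,,]$, and let $\sigma\in\mathrm{GL}(V)$. Define
\[
\Lambda=\kk\oplus V\oplus\kk\omega,\qquad
v\cdot v'=[\sigma v,v']\,\omega\quad(v,v'\in V),
\]
with $\deg V=1$ and $\deg\omega=2$. For $\sigma=1$ this is the exterior
algebra. If $0\neq v\in V$, then $v\Lambda=\Lambda v=\kk v+\kk\omega$. The
right annihilator of $v$ is $(\sigma v)\Lambda$, and its left annihilator is
$\Lambda(\sigma^{-1}v)$.

Consequently, for $0\neq u\in V$, the two-dimensional module
$U=\Lambda/\Lambda u$ has a linear resolution with all Betti numbers equal to
one. The sequence $0\to\kk(-1)\to U\to\kk\to0$ then shows by induction that
$\kk$ has a linear resolution, and that
\begin{equation}\label{E2.0.1}\tag{E2.0.1}
P^\Lambda(\kk,U)=\frac1{1-s},\qquad P^\Lambda(\kk,\kk)=\frac1{(1-s)^2}.
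\end{equation}

For a left $\Lambda$-module $M$ and $0\neq v\in V$, left multiplication defines
a complex
\[
C(v,M):\qquad
\cdots\longrightarrow M(-3)\xrightarrow{\ \sigma^2v\ }M(-2)
\xrightarrow{\ \sigma v\ }M(-1)\xrightarrow{\ v\ }M\longrightarrow0,
\]
with $M$ in homological degree zero. By the description of annihilators,
$C(v,\Lambda)$ is exact in positive degrees.

\begin{lemma}\label{lem2.1}
Let $U=\Lambda/\Lambda u$ and $J=\{i\geq0\mid\sigma^iv\in\kk u\}$. The homology
of $C(v,U)$, counted by homological degree $s$ and weight $w$, has series
\[
1+(s+w)\sum_{i\in J}s^i.
\]
\end{lemma}

\begin{proof}
The $i$th term has a basis $e_i,f_i$ of weights $0$ and $1$. The differential
kills $e_0$ and all $f_i$. It sends $e_{i+1}$ to a multiple of $f_i$, and this
multiple is zero exactly when $i\in J$. So the homology has a basis consisting
of $e_0$ and the elements $e_{i+1}$, $f_i$ with $i\in J$.
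\end{proof}

\begin{definition}\label{def2.2}
Let $u_1,\dots,u_m,v_1,\dots,v_m$ be nonzero vectors in $V$. Put
\[
J_{jl}=\{i\geq0\mid\sigma^iv_j\in\kk u_l\},\qquad
g_{jl}=1+(s+w)\sum_{i\in J_{jl}}s^i,
\]
and assume that
\begin{equation}\label{E2.2.1}\tag{E2.2.1}
J_{jl}=\varnothing\quad\text{whenever } l\leq j.
\end{equation}
Starting from $D^{[0]}=\Lambda$, define
\[
U_j=\Lambda/\Lambda u_j,\qquad W_j=D^{[j-1]}/v_jD^{[j-1]},\qquad
D^{[j]}=D^{[j-1]}\ltimes(U_j\otimes W_j)(-1).
\]
Here $\Lambda$ is both a subalgebra and a quotient of each $D^{[j]}$. Every
$\Lambda$-module, in particular each $U_l$, is regarded as a $D^{[j]}$-module
through the quotient map. Let $D=D^{[m]}$.
\end{definition}

The Poincar\'e series of $D$ can be written down in full.

\begin{theorem}\label{thm2.3}
The algebra $D$ has Hilbert series $(1+t)^{m+2}$, and
\begin{equation}\label{E2.3.1}\tag{E2.3.1}
P^D(\kk,\kk)=\frac1{(1-s)^2}\Biggl(1+\sum_{p\geq1}\ \sum_{j_1<\dots<j_p}
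\Bigl(\frac s{1-s}\Bigr)^{p}g_{j_1j_2}\,g_{j_2j_3}\cdots g_{j_{p-1}j_p}\Biggr),
\end{equation}
where the indices run from $1$ to $m$ and the product of the $g$'s is $1$ when
$p=1$.
\end{theorem}

\begin{proof}
As a left $\Lambda$-module, $D^{[j-1]}$ is a direct sum of $\Lambda$ and shifts
of the modules $U_l$ with $l<j$. By \eqref{E2.2.1} and Lemma~\ref{lem2.1}, the
complex $C(v_j,D^{[j-1]})$ is therefore exact in positive degrees. Its
differentials are right $D^{[j-1]}$-linear, so it is a free resolution of
$W_j$.

It follows that the Hilbert series of $W_j$ is that of $D^{[j-1]}$ divided by
$1+t$. Since $U_j$ has Hilbert series $1+t$, each step of the construction
multiplies the Hilbert series by $1+t$. This proves the first claim.

It also follows that $\Tor^{D^{[j-1]}}(W_j,M)$ is the homology of $C(v_j,M)$
for every left $\Lambda$-module $M$. Let $G_j(M)$ be the series of this
homology. Then
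\[
G_j(\kk)=\frac1{1-s},\qquad G_j(U_l)=g_{jl},\qquad G_j(U_j)=1.
\]
Write $P_j(M)=P^{D^{[j]}}(\kk,M)$. Lemma~\ref{lem1.3} becomes
\[
P_j(M)=P_{j-1}(M)+\frac s{1-s}\,P_{j-1}(U_j)\,G_j(M).
\]
We have $P_0(U_j)=1/(1-s)$ by \eqref{E2.0.1}. Induction on $j$, for all $M$ at
once, now gives
\[
P_j(M)=P_0(M)+\frac1{1-s}\sum_{p\geq1}\ \sum_{j_1<\dots<j_p\leq j}
\Bigl(\frac s{1-s}\Bigr)^{p}g_{j_1j_2}\cdots g_{j_{p-1}j_p}\,G_{j_p}(M).
\]
Take $j=m$ and $M=\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.3}]
Let $m=n-2$. Choose $\lambda\in\kk^\times$ of order greater than $N$ such that
$\langle\lambda\rangle$ has more than $m$ cosets in $\kk^\times$. If
$\kk^\times$ has an element of infinite order, its $(m+1)$st power will do.
Otherwise every cyclic subgroup has infinite index, and there are elements of
arbitrarily large order because $\kk$ is infinite. Pick $\mu_0,\dots,\mu_m$ in
distinct cosets.

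Let $V=\kk^2$ and $\sigma=\operatorname{diag}(1,\lambda)$. For
$1\leq j,l\leq m$ set
\[
v_j=(1,\mu_j),\qquad
u_l=\begin{cases}(1,\lambda^N\mu_{l-1})&\text{if }2\leq l\leq r+1,\\
(1,\mu_0)&\text{otherwise.}\end{cases}
\]
Note that $r+1\leq m$. The set $J_{jl}$ is nonempty exactly when
$l=j+1\leq r+1$, and then its least element is $N$. In particular
\eqref{E2.2.1} holds.

All coefficients in \eqref{E2.3.1} are nonnegative, so there is no
cancellation. The series $g_{12},\dots,g_{r,r+1}$ have degree one in $w$, and
every other $g_{jl}$ equals $1$. Hence each summand has degree at most $r$ in
$w$, with equality for the chain $1<2<\dots<r+1$. This proves (a). Every
monomial that involves $w$ is divisible by $s^{N+2}$, which proves (b) and
shows that $D$ is quadratic. At $w=1$ each $g_{jl}$ is bounded coefficientwise
by $2/(1-s)$, which proves (c).
\end{proof}

\section{An inequality for the top strand}

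In this section we prove Theorem~\ref{thm0.4}. The idea is to tensor the top
strands of the left and right resolutions of $\kk$. The result has homology of
weight $2r$. On the other hand, each of the two passages to a top strand lowers
an obvious upper bound by two.

Suppose that $A$ is noetherian and that $r=\Torreg({}_A\kk)$ is finite. Let $F$
be the minimal resolution of the right module $\kk$. Let $F'\subseteq F$ be the
submodule generated by the basis elements of weight less than $r$. The
differential of a basis element of weight $a$ has weight $a+1$ and lies in
$F\fm$, so it involves only basis elements of weight at most $a$. Hence $F'$ is
a subcomplex. The \emph{top strand} $L=F/F'$ is a nonzero minimal complex, all
of whose generator weights equal $r$.

\begin{lemma}\label{lem3.1}
For every minimal complex $X$ of left $A$-modules,
\[
\deg(L\otimes_AX)\leq\max\{\Torreg(X),\ \deg X+r-2\}.
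\]
\end{lemma}

\begin{proof}
The sequence $0\to F'\to F\to L\to0$ splits in each homological degree, so
there are exact sequences
\[
H_i(F\otimes_AX)_j\longrightarrow H_i(L\otimes_AX)_j\longrightarrow
H_{i-1}(F'\otimes_AX)_j.
\]
The left term is zero if $j-i>\Torreg(X)$. The right term has weight $j-i+1$,
so by Lemma~\ref{lem1.2} it is zero if $j-i+1>r-1+\deg X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.4}]
Let $Z=\kk[z_1,\dots,z_d]$, and put $e=\Torreg({}_Z\kk)=\sum_i(\deg z_i-1)$.
Let $K$ be the Koszul complex of $A$ on the images of the $z_i$. As these
images are central, $K$ is a complex of $A$-bimodules. On either side it is a
minimal complex with $K_0=A$ and with generator weights between $0$ and $e$.
Since $H(K)=\Tor^Z(\kk,A)$, we have $\deg K=\Torreg({}_ZA)\leq3$.

Suppose that $e<r=\Torreg({}_A\kk)<\infty$. Let $L$ and $L'$ be the top strands
of the resolutions of $\kk$ on the right and on the left. Both have generator
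weight $r$, since both resolutions compute $\Tor^A(\kk,\kk)$. Put
$X=K\otimes_AL'$. This is a minimal complex of left modules with
$\Torreg(X)\leq r+e$. The mirror image of Lemma~\ref{lem3.1} gives
\[
\deg X\leq\max\{e,\ 3+r-2\}=r+1.
\]
Lemma~\ref{lem3.1} itself then gives
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
\deg(L\otimes_AX)\leq\max\{r+e,\ 2r-1\}<2r.
\end{equation}

Let $L_a$ and $X_b=L'_b$ be the lowest nonzero terms of $L$ and $X$. Every
element of $L_a\otimes_AX_b$ is a cycle. By minimality, the boundaries lie in
$L_a\fm\otimes_AX_b$. Hence $H_{a+b}(L\otimes_AX)$ maps onto
$(L_a\otimes_A\kk)\otimes(\kk\otimes_AX_b)$, which is nonzero and has weight
$2r$. This contradicts \eqref{E3.1.1} and proves the dichotomy. The
finite-dimensional statement is the case $Z=\kk$.

For sharpness, take $D$ from Theorem~\ref{thm0.3} with $n=4$ and $r=1$, and let
$A=D\otimes Z$. Then $\Torreg({}_ZA)=4$, while $\Torreg({}_A\kk)=e+1$ by
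Lemma~\ref{lem1.1}(3).
\end{proof}

\section{Width and concavity}

In commutative algebra, finite free complexes with homology of finite length
are a standard substitute for systems of parameters. We use them to bound the
concavity from below.

\begin{definition}\label{def4.1}
Let $A$ be noetherian. A \emph{parameter complex} over $A$ is a nonzero bounded
minimal complex of right $A$-modules with finite-dimensional homology. Its
\emph{width} is the difference between its largest and smallest generator
weights. We write $\wid(A)$ for the infimum of the widths of all parameter
complexes over $A$.
\end{definition}

\begin{lemma}\label{lem4.2}
Let $A$ be noetherian.
\begin{enumerate}
\item[(1)] $\wid(A)\leq c(A)$.
\item[(2)] If $A$ and $S$ are centrally free and $S$ is AS regular, then
$\wid(A\otimes S)\geq\wid(A)+c(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T\to A$ be a finite map with $T$ noetherian AS regular, and let $F$ be
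the minimal resolution of $\kk_T$. Then $F\otimes_TA$ is a bounded minimal
complex over $A$. Its homology $\Tor^T(\kk,A)$ is finite-dimensional, and its
width is $\Torreg({}_T\kk)=-\CMreg(T)$.

(2) Let $X$ be a parameter complex over $A\otimes S$ of width $e$, shifted so
that its generator weights range from $0$ to $e$. Then $Y=X\otimes_A\kk$ is a
bounded minimal complex over $S$ with the same generator weights.

Now regard $X$ as a complex of free $A$-modules. Its homology is nonzero and
finite-dimensional, so it has a minimal resolution $X'\neq0$ over $A$, and
$X'\otimes_A\kk\cong H(Y)$. As $Y$ is bounded, so is $X'$. Thus $X'$ is a
parameter complex over $A$, the space $H(Y)$ is finite-dimensional, and the
generator weights of $X'$ are the weights of $H(Y)$. These are nonnegative. By
Lemma~\ref{lem1.1}(1,4) they are at most
\[
\deg Y=\CMreg(Y)=e+\CMreg(S)=e-c(S).\qedhere
\]
\end{proof}

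Fix $m\geq1$. Let $Q=\bigoplus_{i\in\mathbb Z/m}Q_i$ be a vector space with
\[
\dim Q_0=2m,\qquad \dim Q_i=1\quad(i\neq0).
\]
Let $C$ be the $\mathbb Z$-graded subalgebra of $\End(Q)[z^{\pm1}]$ with
\[
C_n=\{fz^n\mid f(Q_i)\subseteq Q_{i+n}\text{ for all }i\}.
\]
Then $C_aC_b=C_{a+b}$ for all integers $a$ and $b$, and $\zeta=z^m$ is central.
The space $M=\bigoplus_{n\in\mathbb Z}Q_nz^n$ is a graded left $C$-module, and
$C$ is the full matrix ring $\End_{\kk[\zeta^{\pm1}]}(M)$. Define
\[
R_m=\kk\oplus C_1\oplus C_2\oplus\cdots.
\]

We have $R_m[\zeta^{-1}]=C$, so $R_m$ is prime. The algebra $R_m/\zeta R_m$
vanishes above degree $m$ and equals $C_m/\kk\zeta\neq0$ in degree $m$. Hence
$R_m$ is centrally free over $\kk[\zeta]$, and \eqref{E1.1.1} gives
$\CMreg(R_m)=1$.

\begin{lemma}\label{lem4.3}
Let $P$ be a graded left $C$-module with finite-dimensional components. Let
$P'\subseteq P_0$ be a subspace with $C_0P'=P_0$. Then the $R_m$-module
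$P'\oplus P_{\geq1}$ has a linear resolution. In particular, $R_m$ is Koszul.
\end{lemma}

\begin{proof}
For $j\geq1$ we have $C_jP'=C_jC_0P'=C_jP_0=P_j$. So the multiplication map
$R_m\otimes P'\to P'\oplus P_{\geq1}$ is surjective, and it is bijective in
degree zero. Its kernel is $\widetilde P_{\geq1}$, where $\widetilde P$ is the
graded $C$-module $\ker(C\otimes P'\to P)$. After a shift by one, this kernel
again has the form in the statement. Iterating gives a linear resolution. For
the last claim, apply the result to $\fm(1)=C(1)_{\geq0}$.
\end{proof}

\begin{proposition}\label{pro4.4}
$\wid(R_m)=c(R_m)=m-1$.
\end{proposition}

\begin{proof}
The finite map $\kk[\zeta]\to R_m$ gives $c(R_m)\leq m-1$. By
Lemma~\ref{lem4.2}(1), it suffices to show that there is no parameter complex
$X$ of width $e\leq m-2$. Suppose there is one, and write
$X_i=\bigoplus_jR_m(-j)^{\beta_{ij}}$.

The homology of $X$ is killed by a power of $\zeta$. Therefore
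$X\otimes_{R_m}C$ is a bounded exact complex of free $C$-modules, and so it is
contractible. It follows that $X\otimes_{R_m}M$ is exact.

Choose $(i,j)$ so that $\beta=\beta_{ij}$ is as large as possible, and let $Y$
be the part of $X\otimes_{R_m}M$ of internal degree $j$. Then
\[
Y_p=\bigoplus_qY_{pq},\qquad Y_{pq}=(Q_{j-q})^{\oplus\beta_{pq}}.
\]
A nonzero entry in the differential of $X$ has degree between $1$ and $e+1$.
Hence $Y_{ij}$ maps only to the summands $Y_{i-1,q}$ with $1\leq j-q\leq e+1$,
and only the summands $Y_{i+1,q}$ with $1\leq q-j\leq e+1$ map nontrivially to
it. Since $e+1<m$, we have $\dim Q_{j-q}=1$ for all these $q$. Each of the two
families of summands thus has total dimension at most $(e+1)\beta$.

The first family bounds the rank of the differential on $Y_{ij}$. By exactness,
its kernel on $Y_{ij}$ consists of boundaries. So this kernel lies in the image
of the second family under the differential followed by projection to $Y_{ij}$.
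We conclude that
\[
2m\beta=\dim Y_{ij}\leq2(e+1)\beta<2m\beta,
\]
which is absurd.
\end{proof}

To obtain Gorenstein examples we use the standard device of taking the trivial
extension by the canonical module; see \cite{MS} for its use with commutative
quadratic algebras.

\begin{proof}[Proof of Theorem~\ref{thm0.5}]
Let $R=R_{c+1}$. Part (1) follows from Lemma~\ref{lem4.3} and
Proposition~\ref{pro4.4}.

For part (2), let $Z=\kk[\zeta]$, and let $\tr\colon C\to\kk[\zeta^{\pm1}]$ be
the matrix trace. The form $\tr(xy)$ is symmetric and perfect over
$\kk[\zeta^{\pm1}]$, and it pairs $C_n$ perfectly with $C_{-n}$. It therefore
identifies the $R$-bimodule $\Hom_Z(R,\zeta Z)$ with
\[
\Omega=\{x\in C\mid\tr(xR)\subseteq\zeta Z\}
=\{x\in C_0\mid\tr x=0\}\oplus C_{\geq1}.
\]
Put $G=R\ltimes\Omega(-1)$. This algebra is centrally free over $Z$. The
quotient $G/\zeta G$ is the trivial extension of $R/\zeta R$ by a shift of its
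vector space dual, so it is Frobenius. By the Rees Lemma, $G$ is AS Gorenstein
of injective dimension one. The finite maps $R\to G\to R$ give $c(G)=c(R)=c$.

It remains to see that $G$ is Koszul. The hyperplane $\Omega_0\subset C_0$ is
nonzero, and it is not a left ideal because the trace form is nondegenerate.
So $C_0\Omega_0=C_0$, and ${}_R\Omega$ has a linear resolution by
Lemma~\ref{lem4.3}.

Suppose that $\Tor^G_q(\kk,R)$ is concentrated in degree $q$ for all $q\leq i$,
as is clear for $i=0$. Let $P$ be any left $R$-module with a linear resolution
$F$ over $R$. The spectral sequence
\[
E^1_{pq}=\Tor^G_q(\kk,F_p)\Longrightarrow\Tor^G_{p+q}(\kk,P)
\]
shows that $\Tor^G_q(\kk,P)$ is concentrated in degree $q$ for $q\leq i$. Take
$P=\Omega$ and use $\Tor^G_{i+1}(\kk,R)\cong\Tor^G_i(\kk,\Omega)(-1)$. This
proves the supposition for $i+1$, and hence for all $i$. Taking $P=\kk$ shows
that $G$ is Koszul.
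\end{proof}

For the last theorem we need the algebra
\begin{equation}\label{E4.4.1}\tag{E4.4.1}
S=\kk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x).
\end{equation}
It is AS regular with $c(S)=\Torreg({}_S\kk)=-\CMreg(S)=1$
\cite[Example 5.4(ii)]{KWZ1}. It is centrally free over $\kk[x^2,y^2,xy+yx]$
with basis $1,x,y,yx$, since these elements span and the Hilbert series agree.

\begin{proof}[Proof of Theorem~\ref{thm0.6}]
All tensor factors below are centrally free and generated in degree one. Both
regularities are additive on their tensor products, by Lemma~\ref{lem1.1}(3)
and \eqref{E1.1.1}.

Suppose first that $c\geq r$. Let $m=c-r+1$ and $E=\kk[x]/(x^2)$, and put
\[
A=R_m\otimes S^{\otimes r}\otimes E^{\otimes(\gamma+r-1)}.
\]
Then $\Torreg({}_A\kk)=r$ and $\CMreg(A)=1-r+(\gamma+r-1)=\gamma$. Moreover
$c(A)=c(R_m\otimes S^{\otimes r})$. The finite map from
$\kk[\zeta]\otimes S^{\otimes r}$ shows that this number is at most $m-1+r=c$.
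By Lemma~\ref{lem4.2} and Proposition~\ref{pro4.4}, it is at least $c$.

Suppose now that $c<r$, and let $n=\gamma+c$. The hypothesis says that
$1\leq r-c\leq n-3$. By Theorem~\ref{thm0.3} there is an algebra $D$ of top
degree $n$ with $\Torreg({}_D\kk)=r-c$. The algebra $A=D\otimes S^{\otimes c}$
has $\Torreg({}_A\kk)=r$, $\CMreg(A)=n-c=\gamma$ and
$c(A)=c(S^{\otimes c})=c$.
\end{proof}

\section{Examples and Remarks}

The field was assumed infinite only in order to choose $\lambda$ and the
$\mu_j$ in Section~2. The first example does without them, at the cost of one
cubic relation.

\begin{example}\label{ex5.1}
Let $\kk$ be any field, let $\sigma=1$, and let $x,y$ be a basis of $V$. In
Definition~\ref{def2.2} take $m=2$, $u_1=x$, $v_1=u_2=y$ and $v_2=x+y$. Then
$D$ is the algebra with generators $x,y,z_1,z_2$ and relations
\begin{gather*}
x^2=y^2=xy+yx=0,\qquad z_1^2=xz_1=z_1y=0,\\
z_2^2=yz_2=z_2(x+y)=0,\qquad z_1z_2=z_1xz_2=0.
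\end{gather*}
It has dimension $16$. Here $g_{12}=(1+w)/(1-s)$, so \eqref{E2.3.1} reads
\[
P^D(\kk,\kk)=\frac1{(1-s)^4}+\frac{s^2(s+w)}{(1-s)^5}.
\]
Thus $\Torreg({}_D\kk)=1$. The tensor powers of $D$ have concavity zero and
realize every positive Tor-regularity. The proofs of Theorem~\ref{thm0.5} and
of the dichotomy in Theorem~\ref{thm0.4} make no use of the size of $\kk$. So
both questions in the introduction have negative answers over every field.
\end{example}

The next two examples deal with smaller problems raised in \cite{KWZ1}.

\begin{example}\label{ex5.2}
Let $B=S/(x^2)$, with $S$ as in \eqref{E4.4.1}. In
\cite[Example 5.4(iii)]{KWZ1} it is shown that $1\leq c(B^{\otimes n})\leq n$,
and the exact value is requested. It is $n$. Indeed, the $B$-module $P=S/Sx$ is
free over $\kk[y^2,xy+yx]$ with basis $1,y$. So $\CMreg(P^{\otimes n})=-n$ by
\eqref{E1.1.1}. For any finite map $T\to B^{\otimes n}$ with $T$ noetherian AS
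regular, Lemma~\ref{lem1.1}(4) gives
\[
-n=\Torreg({}_TP^{\otimes n})+\CMreg(T)\geq\CMreg(T).
\]
\end{example}

\begin{example}\label{ex5.3}
Definition~\ref{def0.2} also applies to graded algebras that are not connected,
and $c(A)\geq c(M_n(A))$ by \cite[Proposition 4.1(3)]{KWZ1}. No example of
strict inequality was known there. Assume that $\operatorname{char}\kk\neq2$.
For $u\in\kk^3$ let $a_u$ be the matrix of the cross product with $u$, and let
$V$ be the space of these matrices. Put
\[
A=\kk\oplus Vz\oplus z^2M_3(\kk)[z].
\]
Since $a_ua_v=vu^T-(u\cdot v)I$, multiplication $V\otimes V\to M_3(\kk)$ is
bijective.

Let $T\to A$ be a graded map with $T$ Koszul and AS regular, and let
$V'z$ be the image of $T_1$. The relations of $T$ map to zero in
$V'\otimes V'$, so $T$ surjects onto the free algebra on $V'$. As $T$ has
polynomial growth, $\dim V'\leq1$. Every matrix in $V$ is singular, so the map
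is not finite. Hence $c(A)\geq1$.

On the other hand, a direct check shows that the $6\times6$ matrix
\[
\alpha=\begin{pmatrix}a_{e_1}&a_{e_2}\\a_{e_2}&a_{e_3}\end{pmatrix}
\]
is invertible. So $M_2(A)$ is finite over $\kk[\alpha z]$, and $c(M_2(A))=0$.
\end{example}

\begin{remark}\label{rem5.4}
Let $D$ be as in Theorem~\ref{thm0.3}. Graded by weight, the cobar construction
on the dual of $D$ is a finitely generated free DG algebra. Its homology has
amplitude $r$, while its trivial module is compact and has amplitude zero. Over
a commutative local DG algebra this is forbidden by J{\o}rgensen's amplitude
inequality \cite{Jo2}. From this point of view, Theorem~\ref{thm0.4} identifies
a range in which that obstruction survives without commutativity.
\end{remark}

Two problems remain. The algebras of Theorem~\ref{thm0.3} are not Frobenius,
because $\omega$ is a socle element of degree two.

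\begin{question}\label{q5.5}
Is a connected graded Frobenius algebra $A$ with $\Torreg({}_A\kk)<\infty$
necessarily Koszul?
\end{question}

\begin{question}\label{q5.6}
Let $A$ be finite-dimensional of top degree $n$, with
$0<\Torreg({}_A\kk)<\infty$. Is $\Torreg({}_A\kk)\leq n-3$?
\end{question}

Theorem~\ref{thm0.4} shows that $n\geq4$ in Question~\ref{q5.6}, and
Theorem~\ref{thm0.3} shows that the proposed bound would be sharp for every
such $n$.

\end{document}
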